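\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\def\Z{\mathbb Z}\def\C{\mathbb C}\def\Q{\mathbb Q}
\def\N{\mathbb N}\def\R{\mathbb R}
\def\ba{\mathbf a}\def\e{\varepsilon}\def\cD{\mathcal D}
\def\M{\overline M}\def\ord{\operatorname{ord}}
\def\pf{\noindent{\bf Proof. }}\def\qed{$\;\;\;\Box$\medskip}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{coro}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{rem}[thm]{Remark}
\newtheorem{de}[thm]{Definition}
\numberwithin{equation}{section}

\begin{document}

\begin{center}
{\Large\bf Symmetric polynomials with a prescribed\\ pattern of zeros}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\noindent{\bf Abstract}
It is shown that the conditions of Wen and Wang on the pattern of zeros of an
$n$-cluster symmetric polynomial are sufficient for $n\le 8$ and are not
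sufficient for $n=9$. For arbitrary $n$, a pattern is shown to be realizable
when certain associated divisors on the moduli spaces $\M_{0,N}$ are nef. This
realizes patterns that do not come from products of the standard parafermion
theories.

\section{Introduction}

Parafermion algebras were introduced in [ZF], and they belong to the theory of
generalized vertex algebras [DL]. A $\Z/n\Z$-parafermion algebra has fields
$\psi_a$ of conformal weights $h(a)$ such that the product of $\psi_a$ and
$\psi_b$ begins with $\psi_{a+b}$. After a free boson is adjoined, the
correlation functions of $\psi_1$ become symmetric polynomials. These serve as
wave functions in the theory of the fractional quantum Hall effect ([MR], [RR]).

In [WW1] (see also [WW2]), Wen and Wang proposed to classify such polynomials by
their {\em pattern of zeros} $(S_a)$, where $S_a$ is the order of vanishing when
$a$ variables come together. The pattern determines the weights $h(a)$. They
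wrote down a system of linear inequalities and congruences for $(S_a)$, whose
solutions we call admissible patterns. The basic problem of this program is
whether these conditions are sufficient, that is, whether every admissible
pattern comes from symmetric polynomials.

The closest earlier work is [LWWW], where the problem was studied through
operator product expansions. Some patterns were excluded there, for example
those with $n=4$ and weights $(\frac14,0,\frac14)$ or $(1,1,1)$. These two
satisfy the inequalities but violate the congruences. Related constructions and
refinements are given in [P] and [TW]. To our knowledge, no admissible pattern
has been shown to be unrealizable.

Our main result (Theorem \ref{tmain}) answers the question in the negative and
finds the first value of $n$ at which sufficiency fails. Every admissible
pattern with $n\le 8$ is realizable, whereas the admissible pattern
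\begin{equation}\label{ebad}
n=9,\qquad (S_1,\dots,S_9)=(0,0,2,4,8,14,20,28,36),\qquad S_{a+9}=S_a+36+12a
\end{equation}
is not. The proof of nonexistence assumes no Virasoro element and no unitarity.

We then give a sufficient condition that is valid for every $n$ (Theorem
\ref{tnef}). The inequalities of Wen and Wang say that $h$ is an F-nef function
in the sense of Fedorchuk [Fe]: certain divisors on $\M_{0,N}$ are nonnegative
on the one-dimensional boundary strata. We prove that a pattern is realizable
if, after a fixed shift of $h$, these divisors are nonnegative on all curves.
The correlation functions are constructed by induction on the number of points.
An induction of this kind was used by Roitman [R] for fields of weight two; here
the inductive step is supplied by the Kawamata--Viehweg vanishing theorem. We do
not obtain a necessary and sufficient condition for $n\ge9$.

The paper is organized as follows. Section 2 contains the definitions and a
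construction from vertex algebras. In Section 3 we prove the main result. In
Section 4 we prove the general existence theorem and give applications.

\section{Patterns of zeros and cluster systems}

Here we recall the notions of [WW1-2] in the form in which we shall use them. We
write $\N$ for the set of nonnegative integers. All polynomials have complex
coefficients. For a sequence of integers $S=(S_a)_{a\ge1}$, set
\[
D(a,b)=S_{a+b}-S_a-S_b,\qquad \Delta(a,b,c)=D(a,b+c)-D(a,b)-D(a,c).
\]

\begin{de}{\em
Let $n\ge1$. The sequence $S$ is an {\em admissible $n$-pattern} if $S_1=0$,
$S_2\in2\N$, $\Delta(a,b,c)\in2\N$ for all $a,b,c\ge1$, and there is an integer
$m$ such that $S_{a+n}=S_a+S_n+ma$ for all $a\ge1$.}
\end{de}

For such a pattern, $D(a,b)$ is even and $D(a,b)\ge abS_2$. In particular
$m=D(1,n)$ is even. Set $\mu=m/n$ and define the {\em weight function}
\[
h(a)=S_a-aS_n/n+\mu a(n-a)/2.
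\]
It has period $n$, and we regard it as a function on $\Z/n\Z$ with $h(0)=0$. We
have
\begin{align}
D(a,b)&=h(a+b)-h(a)-h(b)+\mu ab,\label{eD}\\
\Delta(a,b,c)&=h(a)+h(b)+h(c)+h(a+b+c)-h(a+b)-h(a+c)-h(b+c).\label{eDelta}
\end{align}
The nonnegative numbers $\Delta(a,b,-a-b)$ and $\Delta(-a,-b,a+b)$ have sum
zero, so they vanish. Hence $h(a)-h(-a)$ is additive on $\Z/n\Z$, and so
$h(-a)=h(a)$. It follows that $\Delta(a,b,c)=0$ whenever $n$ divides one of
$a,b,c,a+b+c$. It also follows that $D(1,n-1)=2S_n/n$. Thus $n$ divides $S_n$
and
\begin{equation}\label{eint}
h(a)+\mu a^2/2\in\Z\qquad\mbox{for }a\in\Z.
\end{equation}
In particular, the further conditions listed by Wen and Wang ($D(a,b)\ge0$,
$D(a,a)$ even, $mn$ even, $2S_n\in n\Z$) hold automatically.

For any function $h$ on $\Z/n\Z$, let $\Delta_h$ denote the right-hand side of
(\ref{eDelta}). We call $h$ {\em admissible} if $h(0)=0$ and $\Delta_h$ takes
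values in $2\N$. An admissible function and a number $S_2\in2\N$ come from a
unique admissible pattern, namely
\begin{equation}\label{eS}
S_a=h(a)-ah(1)+\mu a(a-1)/2,\qquad \mu=S_2+2h(1)-h(2).
\end{equation}

Let $\ba=(a_1,\dots,a_k)$ be a tuple of positive integers. Set
\[
|\ba|=a_1+\cdots+a_k,\qquad d(\ba)=S_{|\ba|}-S_{a_1}-\cdots-S_{a_k}.
\]
For a nonempty set $I$ of indices, $\ba|_I$ is the corresponding subtuple, $a_I$
is its sum, and $\ba/I$ is the tuple obtained by replacing the entries in $I$
with the single entry $a_I$. The complement of $I$ is denoted by $J$.

\begin{de}\label{dcluster}{\em
A {\em cluster system} for $S$ is a family of nonzero polynomials
$P_{\ba}(z_1,\dots,z_k)$, one for each tuple $\ba$, with the following
properties.

(C1) $P_{\ba}$ is translation invariant and homogeneous of degree $d(\ba)$, it
is unchanged when the pairs $(a_i,z_i)$ are permuted, and $P_{(a)}=1$.

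(C2) For every $I$, the substitution $z_i=u+ty_i$ $(i\in I)$ gives
\[
P_{\ba}=t^{d(\ba|_I)}\left(P_{\ba|_I}(y_I)\,P_{\ba/I}(u,z_J)+O(t)\right).
\]
The pattern $S$ is {\em realizable} if it has a cluster system.}
\end{de}

\begin{rem}{\em
The symmetric polynomials $P_{(1,\dots,1)}$ are the wave functions of [WW1-2],
and the other $P_{\ba}$ are the derived polynomials. Property (C2) is the unique
fusion condition: the shape of a merging cluster enters the leading term only
through a scalar factor. A single wave function in $N$ variables with unique
fusion provides the $P_{\ba}$ with $|\ba|\le N$, as these shape factors and
their derived polynomials.}
\end{rem}

\begin{lem}\label{lops}
The realizability of an admissible pattern depends only on its weight function.
If $h$ and $h'$ are realizable, then so are $h+h'$ and $h^{(j)}:a\mapsto h(ja)$
for $j\ge1$.
\end{lem}

\pf By (C2), $P_{\ba}$ is divisible by $(z_i-z_j)^{D(a_i,a_j)}$. Hence for any
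even $s\ge-S_2$ the products $P_{\ba}\prod_{i<j}(z_i-z_j)^{sa_ia_j}$ are
polynomials. They form a cluster system for the pattern with the same $h$ and
with $S_2$ replaced by $S_2+s$. For the other assertions use the systems
$P_{\ba}P'_{\ba}$ and $P_{j\ba}$. \qed

The following construction is standard (cf. [FS], [LWWW]).

\begin{lem}\label{lva}
Let $S$ be an admissible pattern. Let $V=\bigoplus_{a\in\Z}V^a$ be a $\Z$-graded
vertex algebra with a compatible grading by conformal weight. Suppose that for
$a\ge1$ the lowest weight of $V^a$ is $h(a)+\mu a^2/2$, and that the lowest
weight space is spanned by one vector $v_a$. Suppose also that the coefficient
of $z^{D(a,b)}$ in $Y(v_a,z)v_b$ is nonzero for $a,b\ge1$. Then $S$ is
realizable.
\end{lem}

\pf Comparing weights and using (\ref{eD}), we get
$Y(v_a,z)v_b\in z^{D(a,b)}V[[z]]$. Since $D(a,b)\ge0$, the $v_a$ generate a
commutative vertex algebra. In it $Y(v,z)$ is multiplication by $e^{zT}v$, where
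$T$ is the translation operator. The lowest weight component of
$\prod_i e^{z_iT}v_{a_i}$ is $P_{\ba}(z)v_{|\ba|}$ for a polynomial $P_{\ba}$
satisfying (C1). Property (C2) follows from
\[
\prod_{i\in I}e^{(u+ty_i)T}v_{a_i}
=t^{d(\ba|_I)}\left(P_{\ba|_I}(y_I)e^{uT}v_{a_I}+O(t)\right).
\]
By assumption $P_{(a,b)}\ne0$. By (C2) and induction, every $P_{\ba}$ is
nonzero. \qed

\section{Patterns of cluster size at most nine}

For a divisor $k$ of $n$, define a function $A_k$ on $\Z/n\Z$ by
\[
A_k(a)=r(k-r)/k,\qquad\mbox{where }a\equiv r\bmod k,\quad 0\le r<k.
\]
These are the weights of the parafermions of [ZF]. The functions $A_k$ are
admissible, by the explicit formula for $\Delta_{A_k}$ in Section 3.1 of [Fe].
For $k=2,3$, the function $\Delta_{A_k}$ takes only the values $0$ and $2$.

Let $\e$ be the function on $\Z/n\Z$ with $\e(0)=0$ and $\e(a)=1$ for $a\ne0$.
If $a,b,c,a+b+c$ are all nonzero, then $\Delta_{2\e}(a,b,c)$ is even and at
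least $2$. Consequently $2\e$ is admissible, and so are
\[
B_8=2\e-A_2\quad(n=8),\qquad B_9=2\e-A_3\quad(n=9).
\]
Explicitly, $B_9(a)=4/3$ if $3\nmid a$, and $B_9(\pm3)=2$. With $S_2=0$, formula
(\ref{eS}) for $B_9$ gives $\mu=4/3$ and the pattern (\ref{ebad}).

\begin{lem}\label{lgen}
The functions $A_k$, $2\e$ and $B_8$ are realizable.
\end{lem}

\pf We apply Lemma \ref{lva} in each case.

For $A_k$ we use the states of [RR] in the form given in [CGT]. Let $L=\Z^k$
with the form $(\nu,\nu')=2\sum_s\nu_s\nu'_s$ and the trivial cocycle. Let $V$
be the subalgebra of the lattice vertex algebra $V_L$ fixed by all permutations
of the coordinates, graded by $\sum_s\nu_s$. On the set $\sum_s\nu_s=a$, the
minimum of $\sum_s\nu_s^2$ is $A_k(a)+a^2/k$. It is attained exactly when the
coordinates differ by at most $1$. These $\nu$ form one orbit, and $v_a$ is the
sum of the corresponding vectors $e^\nu$. The required coefficient counts the
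ways to write a given minimizer for $a+b$ as a sum of minimizers for $a$ and
$b$. It is positive: distribute first $a$ and then $b$ further units cyclically
among the coordinates.

For $2\e$ we use a cyclic permutation of tensor factors (cf. [BHS]). Let $U$ be
the tensor product of $n$ Virasoro vertex algebras of central charge $c\ne0$,
with generators $\omega_0,\dots,\omega_{n-1}$. Grade $U$ by $\Z/n\Z$ using the
eigenspaces $U^a$ of the cyclic permutation. With $\zeta=e^{2\pi i/n}$, the
lowest weight space of $U^a$ is spanned by $\psi_0={\bf 1}$ for $a=0$ and by
$\psi_a=\sum_s\zeta^{-as}\omega_s$ for $a\ne0$. For $a,b\ne0$ the leading
coefficient of $Y(\psi_a,z)\psi_b$ is $2\psi_{a+b}$ if $a+b\ne0$, and
$(nc/2){\bf 1}$ otherwise. Take
\begin{equation}\label{eV}
V=\bigoplus_{a\in\Z}U^a\otimes V_{\Z\gamma}^{a\gamma},\qquad
v_a=\psi_a\otimes e^{a\gamma},
\end{equation}
where $(\gamma,\gamma)=2$ and $V_{\Z\gamma}^{a\gamma}$ is the Fock space
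generated by $e^{a\gamma}$.

For $B_8$, let $U$ be the tensor product of four Neveu--Schwarz vertex
superalgebras of central charge $c\ne0$, with generators $G_s,\omega_s$
$(0\le s\le3)$. Grade $U$ by $\Z/8\Z$ using the automorphism
\[
G_0\mapsto G_1\mapsto G_2\mapsto G_3\mapsto-G_0.
\]
Its fourth power is the parity automorphism, so $U^a$ has parity $a$. The
vectors of weight at most $2$ are spanned by ${\bf 1}$, the $G_s$ and the
$\omega_s$. Thus, with $\zeta=e^{2\pi i/8}$, the lowest weight space of $U^a$ is
spanned by
\[
\psi_0={\bf 1},\qquad \psi_a=\sum_s\zeta^{-as}G_s\ \ (a\mbox{ odd}),\qquad
\psi_a=\sum_s\zeta^{-as}\omega_s\ \ (a=2,4,6).
\]
Its weight is $B_8(a)$. For $a,b\ne0$ the leading coefficient of
$Y(\psi_a,z)\psi_b$ is $\psi_{a+b}$ multiplied by one of $2$, $3/2$, $8c/3$,
$2c$. Define $V$ by (\ref{eV}) with $(\gamma,\gamma)=1$. Then $V$ is purely
even, and Lemma \ref{lva} applies. \qed

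\begin{prop}\label{psmall}
For $n\le8$, every admissible function is realizable.
\end{prop}

\pf Let $h$ be admissible, and write $h_a=h(a)$. By Lemmas \ref{lops} and
\ref{lgen}, it is enough to write $h$ as a sum of functions $A_k^{(j)}$, $2\e$
and $B_8$. The even functions vanishing at $0$ form a space of dimension
$\lfloor n/2\rfloor$. The case $n=1$ is trivial.

For $2\le n\le6$, the following table gives a basis of this space, together with
triples whose functionals $h\mapsto\frac12\Delta_h(a,b,c)$ form the dual basis.
\[
\begin{array}{c|l|l}
n&\mbox{basis}&\mbox{triples}\\ \hline
2&A_2&(1,1,1)\\
3&A_3&(1,1,2)\\
4&A_2,\ A_4&(1,1,1),\ (1,2,2)\\
5&A_5^{(2)},\ A_5&(1,1,1),\ (2,2,2)\\
6&A_2,\ A_3,\ A_6&(1,1,1),\ (1,1,2),\ (2,2,3)
\end{array}
\]
So the coordinates of $h$ in this basis lie in $\N$.

For $n=7$, write $h=c_1A_7+c_2A_7^{(2)}+c_3A_7^{(3)}$. Then
$\Delta_h(1,1,1)=4c_3$ and $\Delta_h(1,1,2)=2c_2+2c_3$. Multiplying these
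triples by units, we find that $2c_i\in\N$ and $c_i+c_j\in\Z$ for all $i,j$. So
the $c_i$ lie all in $\N$ or all in $\frac12+\N$. Since
$A_7+A_7^{(2)}+A_7^{(3)}=4\e$, we are done.

For $n=8$, the following numbers lie in $\N$:
\begin{align*}
p&=\tfrac12\Delta_h(1,1,1)=\tfrac12(3h_1+h_3-3h_2),\\
q&=\tfrac12\Delta_h(1,1,2)=\tfrac12(2h_1+h_4-2h_3),\\
r&=\tfrac12\Delta_h(1,1,3)=\tfrac12(2h_1+2h_3-h_2-2h_4),\\
s&=\tfrac12\Delta_h(2,2,2)=\tfrac12(4h_2-3h_4).
\end{align*}
The number $l=h_3-h_1=\frac12(\Delta_h(3,3,3)-\Delta_h(1,1,1))$ is an integer.
Replacing $h$ by $h^{(3)}$ if necessary, we may assume $l\ge0$. For $A_8$ we
have $p=q=r=s=0$ and $l=1$. Thus $g=h-lA_8$ has $g_1=g_3$ and the same
$(p,q,r,s)$ as $h$. A function with $g_1=g_3$ is determined by $(p,q,r,s)$, and
it satisfies $2r+q=2p+s$. The solutions of this equation in $\N^4$ are generated
by
\[
(1,0,1,0),\qquad(0,1,0,1),\qquad(0,0,1,2),\qquad(1,2,0,0).
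\]
These belong to $A_2$, $B_8$, $A_4$ and $A_8+A_8^{(3)}$, respectively. \qed

Next we derive relations that hold in any cluster system for an admissible
$n$-pattern. Define nonzero constants $[a,b]=[b,a]$ by
\[
P_{(a,b)}=[a,b](z_1-z_2)^{D(a,b)},
\]
and set $v(a,b;c)=[a,b][a+b,c]$. By (C1) and (C2),
\begin{equation}\label{eQ}
P_{(a,b,c)}=(z_1-z_2)^{D(a,b)}(z_1-z_3)^{D(a,c)}(z_2-z_3)^{D(b,c)}Q(z_1,z_2,z_3),
\end{equation}
where $Q$ is translation invariant and homogeneous of degree $\Delta(a,b,c)$.
Since all exponents are even, (C2) also gives
\begin{equation}\label{evalues}
Q(1,1,0)=v(a,b;c),\qquad Q(0,1,0)=v(a,c;b),\qquad Q(1,0,0)=v(b,c;a).
\end{equation}
In particular,
\begin{equation}\label{ezero}
v(a,b;c)=v(a,c;b)=v(b,c;a)\qquad\mbox{if }\Delta(a,b,c)=0.
\end{equation}

In a parafermion algebra, a relation like the next one follows from the absence
of a weight one field in the product of $\psi_a$ and $\psi_{-a}$ (cf. [ZF],
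[LWWW]). Definition \ref{dcluster} makes no such assumption, so we derive the
relation from (C1) and (C2) alone.

\begin{lem}\label{lward}
Suppose that $a+b=n$ and $\Delta(a,b,c)=2$. Then
\begin{equation}\label{etwo}
v(b,c;a)-v(a,c;b)=\bigl(h(a)+h(c)-h(a+c)-1\bigr)v(a,b;c).
\end{equation}
\end{lem}

\pf For any $p\ge1$, define a number $\rho(p)$ by
\[
P_{(a,b,p)}(u+t,u,w)=v(a,b;p)\,t^{D(a,b)}(u-w)^{mp}
\left(1+\frac{\rho(p)\,t}{u-w}+O(t^2)\right).
\]
We first show that $\rho$ is additive. Write
\[
P_{(a,b,p,q)}(u+t,u,w,w')=t^{D(a,b)}\left(P^0+tP^1+O(t^2)\right).
\]
Since $\Delta(n,p,q)=0$, the polynomial $P^0=[a,b]P_{(n,p,q)}$ is a nonzero
multiple of
\[
(u-w)^{mp}(u-w')^{mq}(w-w')^{D(p,q)}.
\]
So $R=P^1/P^0$ is homogeneous of degree $-1$, with poles at most on the three
diagonals. Property (C2) for the cluster $(a,b,p)$ shows that $R-\rho(p)/(u-w)$
is regular along $u=w$. Similarly $R-\rho(q)/(u-w')$ is regular along $u=w'$.
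Property (C2) for the cluster $(p,q)$ shows that $R$ is regular along $w=w'$,
where it equals $\rho(p+q)/(u-w)$. Hence
\[
R-\frac{\rho(p)}{u-w}-\frac{\rho(q)}{u-w'}
\]
is a polynomial that is homogeneous of degree $-1$, so it is zero. Setting
$w=w'$ gives $\rho(p+q)=\rho(p)+\rho(q)$.

As $\Delta(a,b,n)=0$, formula (\ref{eQ}) gives $\rho(n)=D(a,n)=ma$. Therefore
$\rho(c)=\mu ac$.

Now let $f(x)=Q(x,1,0)$, with $Q$ as in (\ref{eQ}). By (\ref{evalues}), $f$ is a
quadratic polynomial with leading coefficient $v(b,c;a)$, with $f(0)=v(a,c;b)$
and $f(1)=v(a,b;c)$. Thus
\[
\mu ac=\rho(c)=D(a,c)+\frac{f'(1)}{f(1)}
=D(a,c)+1+\frac{v(b,c;a)-v(a,c;b)}{v(a,b;c)}.
\]
The lemma follows from (\ref{eD}). \qed

\begin{prop}\label{pbad}
The function $B_9$ is not realizable. In fact, (C1) and (C2) cannot be satisfied
for the tuples with $|\ba|\le27$.
\end{prop}

\pf Suppose that they are satisfied. Given nonzero numbers $t_a$, we may
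multiply each $P_{\ba}$ by $t_{|\ba|}^{-1}\prod_it_{a_i}$. This multiplies
$[a,b]$ by $t_at_b/t_{a+b}$. Choosing first $t_1,\dots,t_9$ and then the
$t_{a+9}$ recursively, we arrange that
\[
[a,9-a]=1\quad(1\le a\le8),\qquad [a,9]=1\quad(1\le a\le18).
\]
Relation (\ref{ezero}) for $(a,b,9)$ now gives $[a+9,b]=[a,b]$. So $[a,b]$
depends only on the residues of $a$ and $b$ modulo $9$. From now on we use
residues, represented by $1,\dots,9$.

If $a+b+c=0$, then (\ref{ezero}) gives
\begin{equation}\label{esym}
[a,b]=[a,c]=[b,c].
\end{equation}
Hence $v(a,b;c)=[a,b][c,d]$ whenever $a+b+c+d=0$.

Let $a$ be a unit of $\Z/9\Z$, and set
\[
y(a)=[a,4a][-a,-4a].
\]
We have $\Delta(a,-a,4a)=\frac{16}3-0-\frac43-2=2$, and $v(a,-a;4a)=1$. Also
$h(a)+h(4a)-h(5a)-1=\frac13$. So Lemma \ref{lward}, whose proof here uses only
tuples of sum at most $18$, gives
\begin{equation}\label{ethird}
[-a,4a][a,-4a]=y(a)+\tfrac13.
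\end{equation}

Each of the quadruples
\[
(4a,4a,-a,2a),\qquad(a,a,2a,-4a),\qquad(a,4a,2a,2a)
\]
consists of units and has sum zero. In each, the three pairwise sums of the
first three entries are one unit and two nonzero multiples of $3$. So
$\Delta=\frac{16}3-\frac43-2-2=0$, and (\ref{ezero}) gives
\begin{align*}
[-a,4a][2a,4a]&=[4a,4a][-a,2a],\\
[a,-4a][a,2a]&=[a,a][2a,-4a],\\
[a,2a][2a,4a]&=[a,4a][2a,2a].
\end{align*}
By (\ref{esym}) we have $[4a,4a]=[a,4a]$, $[2a,-4a]=[2a,2a]$ and
$[a,a]=[a,7a]$. Multiplying the first two equations and dividing by the third,
we get
\[
[-a,4a][a,-4a]=[a,7a][-a,-7a]=y(7a).
\]
With (\ref{ethird}) this says that $y(7a)=y(a)+\frac13$ for every unit $a$. But
$7^3\equiv1\bmod9$, so $y(1)=y(1)+1$. This is a contradiction. \qed

Combining Propositions \ref{psmall} and \ref{pbad} we have our main theorem:

\begin{thm}\label{tmain}
For $n\le8$, every admissible $n$-pattern is realizable. The $9$-pattern
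(\ref{ebad}) is admissible and is not realizable.
\end{thm}

By Lemma \ref{lva}, there is also no vertex algebra as in that lemma with weight
function $B_9$.

\section{Patterns associated with nef divisors}

In this section $n$ is arbitrary. We first recall some facts about the moduli
space $\M_{0,N}$ of stable $N$-pointed rational curves (see Sections 2 and 3 of
[Fe]). From now on $\psi_1,\dots,\psi_N$ denote the cotangent classes, which are
nef. Let $\delta_I=\delta_J$ be the boundary divisor of a partition $I\sqcup J$
with $|I|,|J|\ge2$, and let $\delta$ be the sum of all boundary divisors. The
canonical class is $\sum_i\psi_i-2\delta$, and
\begin{equation}\label{erel}
\psi_i+\psi_j=\sum_{i\in I,\ j\notin I}\delta_I,\qquad
\sum_i\psi_i=\sum_{\{I,J\}}\frac{|I||J|}{N-1}\,\delta_I.
\end{equation}

Let $g:\Z/n\Z\to\Q$ be an even function with $g(0)=0$. Let
$\alpha=(\alpha_1,\dots,\alpha_N)$ be a tuple of residues with sum zero.
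Following [Fe], set
\[
\cD_g(\alpha)=\sum_ig(\alpha_i)\psi_i-\sum_{\{I,J\}}g(\alpha_I)\delta_I.
\]
For $N=4$ its degree is $\Delta_g(\alpha_1,\alpha_2,\alpha_3)$. Its restriction
to $\delta_I=\M_{0,|I|+1}\times\M_{0,|J|+1}$ is the sum of the pullbacks of two
divisors of the same form. If $\alpha_i=0$, it is the pullback of a divisor of
the same form under the map forgetting the $i$-th point.

\begin{de}{\em
The function $g$ is {\em nef} if all the divisors $\cD_g(\alpha)$ are nef.}
\end{de}

The nef functions form a convex cone. It contains the $A_k^{(j)}$, because
$\frac12\cD_{A_k}(\alpha)$ is a level one conformal block divisor for $sl_k$,
and these are globally generated [Fa].

\begin{lem}\label{lpinch}
Suppose that $\Delta_g\ge0$ and that for some $s>0$ we have $2s\le g(a)\le3s$
for all $a\ne0$. Then $g$ is nef. Furthermore, $\cD_{\e}(\alpha)$ is nef and big
if no $\alpha_i$ is zero.
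\end{lem}

\pf We use induction on $N$, the case $N=4$ being an assumption. We may assume
that no $\alpha_i$ is zero. By induction $\cD_g(\alpha)$ is nonnegative on
curves in the boundary. By (\ref{erel}),
\[
\cD_g(\alpha)=\sum_i(g(\alpha_i)-2s)\psi_i
+\sum_{\{I,J\}}\left(2s\frac{|I||J|}{N-1}-g(\alpha_I)\right)\delta_I.
\]
For $N\ge5$ we have $|I||J|/(N-1)\ge3/2$, so all coefficients are nonnegative.
Hence the divisor is nonnegative on the remaining curves as well.

In particular $\e$ is nef. If no $\alpha_i$ is zero, $\cD_\e(\alpha)$ is the sum
of an effective divisor and $\sum_i\psi_i-\delta$. The latter is ample ([KM],
Lemma 3.6). \qed

\begin{thm}\label{tnef}
Let $h$ be an admissible function. If $h-\lambda\e$ is nef for some rational
number $\lambda>1$, then $h$ is realizable.
\end{thm}

\pf Fix an admissible pattern with weight function $h$. We construct the
parafermion correlation functions first, and work at real points to avoid
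choosing branches. For a tuple of residues or of integers and a set $I$ of
indices, put $e_I=2$ if the sum of the entries in $I$ is zero modulo $n$, and
$e_I=1$ otherwise.

\smallskip
{\em Step 1: the conditions.} For each tuple $\alpha$ of residues with sum zero
we seek a function $\Phi_\alpha(x_1,\dots,x_N)$ of distinct real variables with
the following properties.

(a) If the $a_i$ are integers representing the $\alpha_i$, then
$\Phi_\alpha\prod_{i<j}|x_i-x_j|^{\mu a_ia_j}$ is a rational function with poles
only on the diagonals. (As $m$ is even, the choice of the $a_i$ does not
matter.)

(b) $\Phi_\alpha$ is unchanged when the pairs $(\alpha_i,x_i)$ are permuted or a
pair with $\alpha_i=0$ is omitted. For $\gamma\in PSL_2(\R)$,
\[
\Phi_\alpha(\gamma x)\prod_i\gamma'(x_i)^{h(\alpha_i)}=\Phi_\alpha(x).
\]
The value at $x_i=\infty$ is then defined as the limit of
$|x_i|^{2h(\alpha_i)}\Phi_\alpha$.

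(c) For every partition $I\sqcup J$ into nonempty sets, as $t\downarrow0$,
\[
t^{\sum_{i\in I}h(\alpha_i)-h(\alpha_I)}\,\Phi_\alpha(ty_I,x_J)
=\Phi_{(\alpha|_I,-\alpha_I)}(y_I,\infty)\,
\Phi_{(\alpha_I,\alpha|_J)}(0,x_J)+O(t^{e_I}),
\]
locally uniformly near generic $(y_I,x_J)$.

Applying $x\mapsto-1/x$ and then $x\mapsto tx$, we see from (b) that condition
(c) for $(I,J)$ is equivalent to condition (c) for $(J,I)$.

We start with $\Phi_\emptyset=1$, $\Phi_{(a,-a)}=|x_1-x_2|^{-2h(a)}$, and for
$N=3$,
\[
\Phi_\alpha=\prod_{i<j}|x_i-x_j|^{h(\alpha_i+\alpha_j)-h(\alpha_i)-h(\alpha_j)}.
\]
These satisfy (b), and they satisfy (a) by (\ref{eint}) and (\ref{eD}).
Condition (c) is automatic if $|I|=1$, and hence also if $|J|=1$. For a tuple
with zero entries, $\Phi_\alpha$ is prescribed by (b), and the conditions reduce
to those for a shorter tuple. So it remains to construct $\Phi_\alpha$ when
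$N\ge4$ and no entry is zero, assuming that all shorter tuples have been
treated.

\smallskip
{\em Step 2: translation into polynomials.} Let $k=N-1$ and choose positive
representatives $\ba=(a_1,\dots,a_k)$ of $\alpha_1,\dots,\alpha_k$. Set
\begin{equation}\label{ePPhi}
P_{\ba}(z)=\Phi_\alpha(z_1,\dots,z_k,\infty)\prod_{i<j\le k}|z_i-z_j|^{\mu a_ia_j}.
\end{equation}
This gives a bijection between the covariant functions satisfying (a) and the
translation invariant homogeneous rational functions of degree $d(\ba)$ with
poles only on the diagonals. Indeed, the inverse is obtained by substituting
$z_i=1/(x_N-x_i)$, and it satisfies (a) by (\ref{eint}).

For $I\subset\{1,\dots,k\}$, let $\ord_I$ denote the order in $t$ under the
substitution $z_i=u+ty_i$ $(i\in I)$. Here $J$ is the complement of $I$ in
$\{1,\dots,k\}$. Set
\[
u_I=\frac1{a_I}\sum_{i\in I}a_iz_i,\qquad
M_I=P_{\ba|_I}(z_I)\,P_{\ba/I}(u_I,z_J).
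\]
We claim that condition (c) for $I$ is equivalent to
\begin{equation}\label{eord}
\ord_I(P_{\ba}-M_I)\ge d(\ba|_I)+e_I.
\end{equation}

First, we may take $x_N=\infty$ in (c), by applying a transformation
$x\mapsto x/(1-sx)$. We may also assume $\sum_{i\in I}a_iy_i=0$, by applying a
translation of size $O(t)$. If $e_I=1$, these operations introduce only errors
$O(t)$. If $e_I=2$, condition (c) is an estimate for the difference of the two
covariant functions $\Phi_\alpha$ and $\Phi_{\alpha|_I}\Phi_{\alpha|_{J\cup\{N\}}}$,
so it is again preserved. After these reductions,
\[
\prod_{i\in I,\ j\in J}|ty_i-z_j|^{\mu a_ia_j}
=\prod_{j\in J}|z_j|^{\mu a_Ia_j}\,(1+O(t^2)),
\]
and the claim follows from (\ref{ePPhi}).

Condition (\ref{eord}) implies (C2). Since $P_{(a,b)}=(z_1-z_2)^{D(a,b)}$, its
cases with $|I|=2$ show inductively that $P_{\ba}$ is a nonzero polynomial. Thus
a complete family $\Phi_\alpha$ gives a cluster system.

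\smallskip
{\em Step 3: gluing on the boundary.} The boundary divisors of $X=\M_{0,N}$ are
the $\delta_I$ with $I\subset\{1,\dots,k\}$ and $2\le|I|\le k-1$. By [Kap], $X$
is the iterated blow-up of $\mathbb P(\C^k/\C(1,\dots,1))$ along the diagonals,
and $\psi_N$ is the pullback of the hyperplane class. Set
\[
L=d(\ba)\psi_N-\sum_Id(\ba|_I)\delta_I,\qquad E=\sum_Ie_I\delta_I.
\]
A translation invariant homogeneous polynomial $F$ of degree $d(\ba)$ is a
rational section of $L$. It is regular except along those $\delta_I$ for which
$\ord_IF<d(\ba|_I)$. Every global section of $L$ is of this form.

Two divisors $\delta_I,\delta_K$ meet exactly when $I$ and $K$ are nested or
disjoint. In that case (C2) for shorter tuples gives $\ord_KM_I\ge d(\ba|_K)$.
So $M_I$ is a regular section of $L$ near $\delta_I$. For such $I\ne K$, define
\[
M_{I,K}=\begin{cases}
P_{\ba|_K}\,P_{(\ba|_I)/K}\,P_{\ba/I}&\mbox{if }K\subset I,\\
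P_{\ba|_I}\,P_{\ba|_K}\,P_{(\ba/I)/K}&\mbox{if }I\cap K=\emptyset,
\end{cases}
\]
where the merged entries $a_I$ and $a_K$ are placed at $u_I$ and $u_K$. For the
same reason, $M_{I,K}$ is a regular section of $L$ near $\delta_I\cap\delta_K$.

Applying (\ref{eord}) to one factor of $M_I$, we see that the section
$M_I-M_{I,K}$ vanishes to order at least $e_K$ along $\delta_K$. The point $u_I$
is unchanged when a subset of $I$ is first merged at its own center. Therefore
the same argument shows that $M_K-M_{I,K}$ vanishes to order at least $e_I$
along $\delta_I$. Hence $M_I$ and $M_K$ agree on the scheme
$e_I\delta_I\cap e_K\delta_K$.

The boundary has simple normal crossings. If $t_1,\dots,t_r$ are part of a
system of coordinates in a formal power series ring $\mathcal O$, the sequence
\[
0\to\mathcal O/(t_1^{e_1}\cdots t_r^{e_r})\to\bigoplus_i\mathcal O/(t_i^{e_i})
\to\bigoplus_{i<j}\mathcal O/(t_i^{e_i},t_j^{e_j})
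\]
is exact, as one checks monomial by monomial. So the $M_I$ glue to a section of
$L|_E$.

\smallskip
{\em Step 4: extension.} By (\ref{eS}),
\[
d(\ba|_I)=h(a_I)-\sum_{i\in I}h(a_i)+\mu\sum_{i<j,\ i,j\in I}a_ia_j,
\]
and the same formula holds for $d(\ba)$. The divisor of $z_i-z_j$ gives
$\psi_N=\sum_{I\ni i,j}\delta_I$, and (\ref{erel}) gives
$\psi_i+\psi_N=\sum_{I\ni i}\delta_I$. It follows that $L=\cD_h(\alpha)$ in
$\operatorname{Pic}(X)\otimes\Q$. Since no $\alpha_i$ is zero and
$e_I=2-\e(\alpha_I)$, we get
\[
L-E-K_X=\cD_{h-\e}(\alpha)=\cD_{h-\lambda\e}(\alpha)+(\lambda-1)\cD_\e(\alpha).
\]
This is nef and big, by the hypothesis and Lemma \ref{lpinch}.

The Kawamata--Viehweg theorem ([Kaw], [V]) states that $H^i(X,K_X+H)=0$ for
$i>0$, for any nef and big line bundle $H$ on a smooth complex projective
variety $X$. Hence $H^1(X,L-E)=0$, and our section of $L|_E$ extends to $X$. The
extension is a polynomial $P_{\ba}$ satisfying (\ref{eord}) for every $I$.

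By Step 2 we obtain a covariant function $\Phi_\alpha$ satisfying (a) and (c).
These conditions are preserved under averaging over the permutations that fix
the tuple $\alpha$. We take this average, and define $\Phi$ on the
rearrangements of $\alpha$ by permuting the variables. Then (b) also holds, and
the induction is complete. \qed

\begin{coro}\label{capp}
Let $h$ be an admissible function on $\Z/n\Z$.

(1) If $h$ is nef, then $h+2\e$ is realizable.

(2) If $3(h(a)-1)<4(h(b)-1)$ for all $a,b\ne0$, then $h$ is realizable.

(3) If $n=9$ and $\Delta_h(j,j,2j)>0$ for $j=1,2,4$, then $h$ is realizable.
\end{coro}

\pf For (1), take $\lambda=2$.

For (2), choose $\lambda>1$ so close to $1$ that the values of $g=h-\lambda\e$
at nonzero residues lie in an interval $[3s,4s]$ with $s>0$. Then
$\Delta_g\ge0$, so $g$ is nef by Lemma \ref{lpinch}.

For (3), let $j$ run through $1,2,4$ and set
\[
p_j(h)=\tfrac12\Delta_h(j,j,j),\qquad q_j(h)=\tfrac12\Delta_h(j,j,2j).
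\]
For every $j$, the pair $(p_j,q_j)$ is $(0,1)$ on $A_3$ and $(1,0)$ on $B_9$.
The functions $A_9,A_9^{(2)},A_9^{(4)}$ can be labeled $E_1,E_2,E_4$ so that
$(p_j,q_j)$ is $(3,1)$ on $E_j$ and $(0,0)$ on the other two.

Let $q=q_i(h)$ be the least of the $q_j(h)$. The three functionals $q_j$ are
independent on a space of dimension four, and their common kernel is spanned by
$B_9$. Hence
\[
h=qA_3+\sum_j(q_j(h)-q)E_j+pB_9,\qquad\mbox{where } p=p_i(h)\in\N.
\]
If $p=0$, then $h$ is realizable by Lemmas \ref{lops} and \ref{lgen}. Otherwise
$p,q\ge1$. Since $2\e=A_3+B_9$, the function $h-2\e$ is then a nonnegative
combination of $A_3$, the $E_j$ and $B_9$. The function $B_9$ is nef by Lemma
\ref{lpinch}, so Theorem \ref{tnef} applies with $\lambda=2$. \qed

\begin{rem}{\em
The function $B_9$ is admissible and nef, but not realizable. So the shift by
$\lambda\e$ in Theorem \ref{tnef} cannot be dropped. Nor does nefness follow
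from admissibility for large $n$. By [Fe] and [FM], that would imply the
F-conjecture, which is disproved in [FC]. We do not know whether every
realizable function is nef.}
\end{rem}

\begin{rem}{\em
Theorem \ref{tnef} yields patterns outside the cone spanned by the functions
$A_k^{(j)}$. Indeed, every nontrivial Fourier coefficient of $A_k^{(j)}$ is
nonpositive. Let $n>100$ be a prime with $n\equiv1\bmod4$, and let $\chi$ be the
quadratic character modulo $n$. Then $h=20\e+2\chi$ is admissible, and it is
realizable by Corollary \ref{capp}(2). It has the Fourier coefficient
$2\sqrt n-20>0$.}
\end{rem}

\end{document}
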